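\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\Mbar}{\overline M}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\vir}{\mathrm{vir}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{fact}{Fact}

\title{A short proof that Gromov--Witten classes of curves are
  tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  We give a short proof of Janda's theorem that all relative descendent
  Gromov--Witten classes of a target curve are tautological in
  cohomology.
  Modulo tautological classes, the classes of an elliptic curve are
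  symmetric in their odd insertions, and monodromy then forces them to
  vanish.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a connected nonsingular projective curve over $\CC$, let
$D \subset X$ consist of $m \ge 0$ distinct points, and let
$\eta = (\eta_1, \dotsc, \eta_m)$ be ordered partitions of a degree $d$,
with $\ell(\eta)$ parts in total.
Denote by $\Mbar_{g, n}(X, d, \eta)$ the space of relative stable maps
with ramification $\eta$ over $D$.
The points over $D$ are marked, so that for
$2g - 2 + n + \ell(\eta) > 0$, stabilizing the source defines a map
\begin{equation*}
  \pi\colon \Mbar_{g, n}(X, d, \eta) \to \Mbar_{g, n + \ell(\eta)}.
\end{equation*}
Classes $\gamma_i \in H^*(X)$ and integers $k_i \ge 0$ then give a
\emph{GW-class}
\begin{equation*}
  [\tau_{k_1}(\gamma_1) \dotsm \tau_{k_n}(\gamma_n) | \eta]^X_{g, d} :=
  \pi_*\Big(\prod_{i = 1}^n \psi_i^{k_i} \ev_i^*(\gamma_i) \cap
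  [\Mbar_{g, n}(X, d, \eta)]^\vir\Big)
\end{equation*}
in $H^*(\Mbar_{g, n + \ell(\eta)})$.

The tautological rings $RH^*(\Mbar_{g, n}) \subset H^*(\Mbar_{g, n})$
form the least system of $\QQ$-subalgebras preserved by push-forward
along the forgetful and gluing maps.
They contain the $\psi$ and $\lambda$ classes \cite{FaPa05}, and they are
also preserved by pullback along these maps \cite[Appendix~A]{GrPa03}.
The question whether Gromov--Witten theory produces only tautological
classes goes back to \cite{FaPa05}.
For curves it was settled by Janda.

\begin{theorem}[Janda \cite{Ja17}]
  \label{thm:main}
  Every GW-class of $(X, D)$ lies in $RH^*(\Mbar_{g, n + \ell(\eta)})$.
\end{theorem}

Since tautological classes are algebraic, this includes the following
vanishing.

\begin{corollary}
  A GW-class of $(X, D)$ of Hodge type $(i, j)$ with $i \neq j$ is zero.
\end{corollary}

The purpose of this article is to give a short proof of
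Theorem~\ref{thm:main}.
Our starting point is the same as in \cite{Ja17}, namely the case
$X = \PP^1$, which is due to Faber and Pandharipande \cite{FaPa05}.
The difficulty for other curves lies in the odd insertions, which need
not extend over a degeneration of $X$ to rational curves.

\smallskip

Janda deals with them by lifting to classes an algorithm of Okounkov and
Pandharipande \cite{OkPa06b}.
He first proves the Corollary.
He then solves a system of monodromy relations and elliptic vanishing
relations by a nested induction, which passes between the absolute and
the relative theory by means of the Gromov--Witten/Hurwitz
correspondence.

The work closest to ours is that of Arg\"uz, Bousseau, Pandharipande and
Zvonkine \cite{ABPZ23}, who obtain a second proof from their results on
complete intersections.
The idea of using monodromy to exchange odd insertions for nodes of the
source curve is theirs.
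They make the exchange by symplectic invariant theory and the study of a
matrix indexed by pairings.
To control the resulting nodal invariants, they develop nodal relative
Gromov--Witten theory, with its own degeneration and splitting formulas.
A far more general result on degenerations has since been proven by
Maulik and Ranganathan \cite{MaRa25} using logarithmic Gromov--Witten
theory.

\smallskip

Two observations let us do without these tools.
First, in the absolute theory, imposing a node on a GW-\emph{class} just
means pulling it back along a gluing map.
This preserves the tautological ring, so nodal classes never have to be
degenerated.
Second, for an elliptic target, the relation given by a node says that
two odd insertions commute modulo tautological classes.
The invariant theory then reduces to the statement that a polynomial
which is constant on $\ZZ$ is constant.

The proof is organized as follows.
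Sections~\ref{sec:even} and \ref{sec:red} contain two standard
degeneration arguments, as in \cite{OkPa06b, Ja17}.
In Section~\ref{sec:rel} we write down two relations for an elliptic
curve, and in Section~\ref{sec:odd} we use them to treat all its absolute
classes.
Relative conditions are added only at the end, in
Section~\ref{sec:relative}.
There we imitate tangency conditions by descendents, a method of Maulik
and Pandharipande \cite{MaPa06} (see \cite[Theorem~8.1.1]{MaRa25} for a
general version for classes).
For an elliptic curve the argument is brief, and we give it in full.

\subsection*{Notations and Conventions}

Cohomology has rational coefficients; complex insertions are covered by
linearity.
We write $M$, $N$ for monomials in insertions $\tau_k(\gamma)$ with
$\gamma$ homogeneous, and we omit $\eta$ when $D$ is empty.
The class of a point is $\omega$.
By deformation invariance, Theorem~\ref{thm:main} depends only on $m$ and
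the genus of $X$.
Throughout, $E$ is a curve of genus one and $\alpha, \beta$ is a basis of
$H^1(E, \ZZ)$ with $\alpha \cup \beta = \omega$.

Source curves are connected.
Nothing is lost, since a disconnected GW-class is, up to sign, an
exterior product of connected ones.
We also assume $d > 0$.
Indeed, for $d = 0$ the moduli space is $\Mbar_{g, n} \times X$ and its
virtual class is the Euler class of $\mathbb E^\vee \boxtimes T_X(-D)$,
where $\mathbb E$ is the Hodge bundle, so the GW-classes are polynomials
in $\psi$ and $\lambda$ classes.
As in \cite{FaPa05}, we regard $\Mbar_{0, 1}$ and $\Mbar_{0, 2}$ as
points, so that GW-classes on them are numbers.

\begin{fact}[{\cite[Section~0.1 and Theorem~1]{FaPa05}}]
  The GW-classes of $\PP^1$, relative to any finite set of points, are
  tautological.
\end{fact}

We use the degeneration formula \cite{Li02, AbFa16}, written as a sum
over graphs as in \cite{KLR23}.
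Let $X$ degenerate, in a family over a disc with nonsingular total space,
to a transverse union $Y_1 \cup Y_2$ of two nonsingular curves.
Suppose that the points of $D$ stay distinct and avoid the nodes, and
that the insertions of $M$ have been extended to the total space.
Then
\begin{equation}
  \label{eq:deg}
  [M | \eta]^X_{g, d} = \sum_\Gamma \pm \frac{\prod_e w_e}{|\Aut \Gamma|}\
  \iota_{\Gamma*}\Big(\prod_v [M_v | \eta_v]^{Y_v}_{g_v, d_v}\Big).
\end{equation}
Here $\Gamma$ runs through the connected bipartite graphs which record
how a map can break.
A vertex $v$ carries a target $Y_v \in \{Y_1, Y_2\}$, a genus $g_v$, a
degree $d_v > 0$ and some of the markings.
An edge $e$ lies over a node and carries a contact order $w_e \ge 1$.
The degrees over each $Y_i$ add up to $d$, and
\begin{equation}
  \label{eq:genus}
  g = h^1(\Gamma) + \sum_v g_v.
\end{equation}
The monomial $M_v$ consists of the insertions at $v$, restricted to
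$Y_v$, and $\eta_v$ lists the contact orders at $v$ over $D$ and over the
nodes.
The sign comes from reordering odd insertions.

The map $\iota_\Gamma$ glues along the edges and stabilizes.
It is composed of gluing maps, forgetful maps and projections.
Hence \emph{a term of \eqref{eq:deg} is tautological whenever all its
  vertex classes are}.

\section{Even classes}
\label{sec:even}

\begin{lemma}
  \label{lem:even}
  If all insertions of $M$ are even, then $[M]^E_{g, d}$ is tautological.
\end{lemma}
\begin{proof}
  Degenerate $E$ to two copies of $\PP^1$ meeting in two points.
  The classes $1$ and $\omega$ extend to the total space, the latter as
  the class of a section.
  All vertex classes in \eqref{eq:deg} are tautological by the Fact.
\end{proof}

\section{Reduction to genus one}
\label{sec:red}

Suppose that $X$ has genus $h \ge 1$.
Degenerate it to a curve $X'$ of genus $h - 1$, containing $D$, attached
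to $E$ at a single point $p$.
The node is separating, so the restriction from the total space to $X$ is
surjective on cohomology, and \eqref{eq:deg} applies to arbitrary
insertions.
Its vertex classes belong to $(X', D \cup \{p\})$ and to $(E, p)$.
By induction on $h$, with the Fact as the case $h = 0$,
Theorem~\ref{thm:main} therefore follows from the next statement.

\begin{theorem}
  \label{thm:red}
  Every GW-class of $E$ relative to one point $p$ is tautological.
\end{theorem}

\section{Relations}
\label{sec:rel}

This section and the next concern the absolute theory of $E$, with
$2g - 2 + n > 0$.
A stable map to $E$ contracts every rational component of its source, so
the source is already a stable curve.
Thus the $\psi_i$ are pulled back along $\pi$, and the projection formula
gives
\begin{equation}
  \label{eq:psi}
  [\tau_{k_1}(\gamma_1) \dotsm \tau_{k_n}(\gamma_n)]^E_{g, d}
  = \psi_1^{k_1} \dotsm \psi_n^{k_n} \cdot
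  [\gamma_1, \dotsc, \gamma_n]_g,
\end{equation}
where we fix $d$ and abbreviate
$[\gamma_1, \dotsc, \gamma_n]_g :=
[\tau_0(\gamma_1) \dotsm \tau_0(\gamma_n)]^E_{g, d}$.
We need two standard relations among these classes.

\subsection{from monodromy}

The monodromy group of elliptic curves fixes $1$ and $\omega$, and acts
on $H^1(E, \ZZ)$ as the full group $\mathrm{SL}_2(\ZZ)$.
Deformation invariance therefore gives
\begin{equation}
  \label{eq:mono}
  [\gamma_1, \dotsc, \gamma_n]_g
  = [\phi(\gamma_1), \dotsc, \phi(\gamma_n)]_g
  \qquad \text{for all } \phi \in \mathrm{SL}_2(\ZZ).
\end{equation}

\subsection{from gluing}

Let $\iota\colon \Mbar_{g, n} \to \Mbar_{g + 1, n - 2}$ glue two
consecutive markings.
The genus reduction axiom \cite{KoMa94, Be97} states that pulling a
GW-class back along $\iota$ amounts to inserting the class of the
diagonal at these two markings.
The diagonal of $E \times E$ has class
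$1 \otimes \omega + \omega \otimes 1 - \alpha \otimes \beta + \beta
\otimes \alpha$.
So for any lists $A$, $B$ of classes of total length $n - 2$,
\begin{multline}
  \label{eq:glue}
  [A, \alpha, \beta, B]_g - [A, \beta, \alpha, B]_g \\
  = [A, 1, \omega, B]_g + [A, \omega, 1, B]_g - \iota^*[A, B]_{g + 1}.
\end{multline}
Each class on the right has two odd insertions fewer than those on the
left.

\section{Odd classes}
\label{sec:odd}

\begin{proposition}
  \label{prop:abs}
  Every absolute GW-class of $E$ is tautological.
\end{proposition}
\begin{proof}
  By \eqref{eq:psi}, linearity and relabeling of the markings, it
  suffices to treat the classes
  \begin{equation}
    \label{eq:odd}
    [A, \gamma_1, \dotsc, \gamma_k]_g, \qquad
    \gamma_1, \dotsc, \gamma_k \in \{\alpha, \beta\},
  \end{equation}
  where $A$ is a list of even classes.
  We use induction on $k$, for all $g$ and $A$ at once.
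  The case $k = 0$ is Lemma~\ref{lem:even}.

  Let $k > 0$, fix $g$ and $A$, and work in the vector space
  $H^*(\Mbar_{g, n}) / RH^*(\Mbar_{g, n})$.
  Exchanging an adjacent $\alpha$ and $\beta$ in \eqref{eq:odd} changes
  the class by an expression as on the right of \eqref{eq:glue}.
  This expression is tautological, by induction and because $\iota^*$
  preserves tautological classes.
  Hence the image of \eqref{eq:odd} in the quotient depends only on the
  number $j$ of indices $i$ with $\gamma_i = \beta$.
  Call this image $c_j$.

  Now apply \eqref{eq:mono} to $[A, \alpha, \dotsc, \alpha]_g$.
  The transformations
  $(\alpha, \beta) \mapsto (\alpha + t\beta, \beta)$ give
  \begin{equation*}
    c_0 = \sum_{j = 0}^k \binom kj t^j c_j
    \qquad \text{for all } t \in \ZZ,
  \end{equation*}
  so $c_1 = \dotsb = c_k = 0$.
  The transformation $(\alpha, \beta) \mapsto (\beta, -\alpha)$ gives
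  $c_0 = c_k = 0$.
\end{proof}

\section{Relative classes}
\label{sec:relative}

It remains to deduce Theorem~\ref{thm:red} from
Proposition~\ref{prop:abs}.
We will need two numbers from the theory of $\PP^1$ relative to a point:
for $a, w \ge 1$,
\begin{equation}
  \label{eq:leaf}
  [\ | (w)]^{\PP^1}_{0, w} = \delta_{w, 1}, \qquad
  [\tau_{a - 1}(\omega) | (w)]^{\PP^1}_{0, w} = \frac{\delta_{w, a}}{a!}.
\end{equation}
The vanishing holds because $\Mbar_{0, n}(\PP^1, w, (w))$ has virtual
dimension $w - 1 + n$.
The first nonzero value counts the identity map, and the second is
\cite[Lemma~1.4]{OkPa06a}.

The induction is simplest if, as for the extended Hurwitz numbers of
\cite{OkPa06a}, we allow the ramification to be specified only in part.
Let $\mu = (\mu_1, \dotsc, \mu_\ell)$ be positive integers, with
$\ell \ge 1$ and sum $|\mu| \le d$, and let $M$ have $n$ insertions.
We define
\begin{equation*}
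  [M | \mu]^E_{g, d} \in H^*(\Mbar_{g, n + \ell})
\end{equation*}
by appending $d - |\mu|$ parts equal to $1$ to $\mu$, taking the GW-class
of $(E, p)$, and pushing it forward along the map which forgets the
appended markings.
For $|\mu| = d$ this is the usual GW-class.
Since a curve of genus zero cannot dominate $E$, only $g \ge 1$ occurs.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
  We show that all the classes $[M | \mu]^E_{g, d}$ are tautological, by
  lexicographic induction on $(g, n, \ell)$, for all $d$ at once.
  Set
  \begin{equation*}
    N = \tau_{\mu_1 - 1}(\omega) \dotsm \tau_{\mu_\ell - 1}(\omega).
  \end{equation*}
  The absolute class $[MN]^E_{g, d} \in H^*(\Mbar_{g, n + \ell})$ is
  tautological by Proposition~\ref{prop:abs}.
  We expand it by \eqref{eq:deg}, using the blow-up of $E \times \CC$ at
  $(p, 0)$, whose special fiber is $E \cup_p \PP^1$.
  We extend the insertions of $M$ by pullback from $E$, and those of $N$
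  by the class of the strict transform of $\{p\} \times \CC$.
  In a nonzero term, all markings of $N$ then lie over $\PP^1$.

  The vertex classes over $\PP^1$ are tautological by the Fact, and those
  over $E$ of genus less than $g$ are tautological by induction.
  So we need only consider nonzero terms with a vertex of genus $g$ over
  $E$.
  By \eqref{eq:genus}, the graph is then a tree whose other vertices have
  genus zero.
  These cannot lie over $E$.
  The graph is therefore a star, with its center over $E$ and rational
  leaves over $\PP^1$.

  Let $M'$ be the part of $M$ at the center, and let $\nu$ be the list of
  contact orders of those leaves which carry a marking.
  This list is nonempty because $\ell \ge 1$.
  By \eqref{eq:leaf}, each unmarked leaf has contact order $1$ and
  contributes the factor $1$.
  Stabilization contracts it and forgets its point of attachment.
  The term is thus a multiple of the class obtained from
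  $[M' | \nu]^E_{g, d}$ by gluing on the tautological classes of the
  marked leaves.

  If $M'$ has fewer than $n$ insertions, the term is tautological by
  induction.
  Otherwise $M' = M$, and the leaves carry only the $\ell$ markings of
  $N$.
  If two of these share a leaf, then $\nu$ has fewer than $\ell$ parts,
  and the term is again tautological by induction.

  In the remaining case, each marking of $N$ has a leaf to itself.
  By \eqref{eq:leaf}, the leaf of the $i$th one has contact order $\mu_i$
  and contributes $1/\mu_i!$.
  Stabilization contracts this leaf and moves the marking to its point of
  attachment.
  There is exactly one such graph, and its automorphisms permute the
  $d - |\mu|$ unmarked leaves.
  We conclude that, modulo $RH^*(\Mbar_{g, n + \ell})$,
  \begin{equation*}
    0 \equiv [MN]^E_{g, d} \equiv
    \frac{1}{(d - |\mu|)!} \prod_{i = 1}^\ell \frac{\mu_i}{\mu_i!}
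    \cdot [M | \mu]^E_{g, d}.
  \end{equation*}
  The coefficient is nonzero, so $[M | \mu]^E_{g, d}$ is tautological.
  This proves Theorem~\ref{thm:red}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
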